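\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\bq{\begin{equation}}
\def\eq{\end{equation}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}
\newtheorem{prop}{Proposition}

\begin{document}
\title{On integrable deformations of the spherical top associated with plane cubics.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small Gaffet's system on the sphere, with potential $(x_1x_2x_3)^{-2/3}$, is shown to be the Fermat case of a family of integrable natural systems, one for each ternary cubic form with non-zero Hessian. For smooth cubics a Lax pair with an elliptic spectral parameter is given, and the flow is transformed into the three-particle elliptic Calogero--Moser flow. We also obtain a quantisation, and deformations with an integral of degree six which include new potentials on the round sphere.}

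\section{Description of the model}
The Gaffet system is defined on the orbit $(x,x)=1$, $(x,J)=0$ of $e^*(3)$, that is on $T^*S^2$, by the commuting functions
\bq
\begin{split}
H_G&=J_1^2+J_2^2+J_3^2-a^2(x_1x_2x_3)^{-2/3},\\
K_G&=J_1J_2J_3+a^2(x_1x_2x_3)^{1/3}\Bigl(\frac{J_1}{x_1}+\frac{J_2}{x_2}+\frac{J_3}{x_3}\Bigr).
\end{split}\label{gaf}
\eq
It describes the shape of an expanding ellipsoid of monatomic gas. Gaffet found the cubic integral \cite{gaf96}, separated the variables \cite{gaf98}, and found integrals of degree six for rotating clouds, see \cite{gaf09}.

Tsiganov \cite{ts99} treated (\ref{gaf}) as a deformation of the spherical top and constructed a Lax matrix in which the spectral parameter enters only through the term $\lambda I$. He asked for a Lax pair with a genuine spectral curve, which would explain the geometry behind the integrability. The system was later transferred to a pencil of brackets \cite{bmk01} and to other quadrics \cite{ts22}. The latter paper still uses the Lax matrix of \cite{ts99}.

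We show that this geometry is that of a plane cubic. In the variables $y_i=x_i^{2/3}$ the sphere becomes the surface $y_1^3+y_2^3+y_3^3=1$, and the Fermat form may be replaced by an arbitrary cubic form.

Let $T$ be a symmetric trilinear form in three variables, and put
\[
f(y)=T(y,y,y),\qquad A=A(y)=T(y,\cdot,\cdot)=\tfrac16\,(\partial_i\partial_jf),\qquad h=\det A .
\]
We assume throughout that $h\not\equiv0$, and we complexify when convenient. The matrix $A$ defines the Hessian metric $g=(dy,A\,dy)$. Our configuration space is the surface $\Sigma=\{f=1,\ h\ne0\}$ with this metric, and the potential is $c/h$.

Let $p$ be the momenta conjugate to $y$, let $A^\#=hA^{-1}$, and put
\bq
\begin{gathered}
\nu=(p,y),\qquad \Theta(y,p)=(p,A^\#p),\\
Q=\det(p,\,Ay,\,\partial_y\Theta),\qquad R=\det(p,\,Ay,\,\nabla h).
\end{gathered}\label{conc}
\eq
The polynomials $\Theta$ and $Q$, of bidegrees $(2,2)$ and $(3,3)$ in $(y,p)$, are classical concomitants of the cubic \cite{cg73}. Define
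\bq
\cH=\frac{\Theta+c}{h},\qquad H=f\,\cH-\nu^2,\qquad K=Q-\cH R. \label{ints}
\eq
The phase space $T^*\Sigma$ is given by the constraints $f=1$, $\nu=0$. On it $H=(p,A^{-1}p)+c/h$ is the natural Hamiltonian just described.

\begin{prop}\label{p1}
For every cubic form $f$ with $h\not\equiv0$ and every constant $c$, the functions $H$ and $K$ are independent and in involution on $T^*\Sigma$. Moreover, $\{\Theta,Q\}=0$ on $T^*{\mathbb C}^3$.
\end{prop}
\pf At each point define a commutative product by $g(\xi\circ\eta,\cdot)=T(\xi,\eta,\cdot)$. Its unit is $y$, and the operators $B_\xi=\xi\circ{}$ are $g$-symmetric. Put
\[
v=A^{-1}p,\qquad B=B_v,\qquad w=v\circ v,\qquad r=A^{-1}\nabla\log h .
\]
Since $\partial_y\Theta=A(\Theta r-hw)$, we have
\bq
K=h^2\det(y,v,w)+c\,h\det(y,v,r). \label{kv}
\eq
In a $g$-orthonormal basis, $r=\sum e_i\circ e_i$. Let $s=\sum e_i\circ(v\circ e_i)$, so that $g(s,\xi)=\tr BB_\xi$. Along the flow of $\cH/2$ we have $\dot y=v$, $\dot A=AB$, $\dot h=h\tr B$ and
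\[
\dot v=-\frac w2+\frac{c}{2h}\,r,\qquad \dot w=-2Bw+\frac ch\,Br,\qquad \dot r=-Br-s .
\]
We use two identities. As $By=v$ and $Bv=w$, for any $\xi$
\[
\tr B\,\det(y,v,\xi)=\det(y,w,\xi)+\det(y,v,B\xi).
\]
Next, choose $e_3$ parallel to $y$. The commutator $[B_{e_1},B_{e_2}]$ is $g$-skew and kills $y$, so it maps $e_1\mapsto\kappa e_2$, $e_2\mapsto-\kappa e_1$ for some $\kappa$. Hence
\[
s-Br=\sum[B_{e_i},B]\,e_i=\kappa\,\bigl(v-g(v,e_3)e_3\bigr),\qquad \det(y,v,s)=\det(y,v,Br).
\]
These identities give
\begin{align*}
\bigl(h^2\det(y,v,w)\bigr)^{\textstyle\cdot}&=c\,h\,\bigl(\det(y,v,Br)-\tfrac12\det(y,w,r)\bigr),\\
\bigl(h\det(y,v,r)\bigr)^{\textstyle\cdot}&=h\,\bigl(\tfrac12\det(y,w,r)-\det(y,v,Br)\bigr).
\end{align*}
Thus $\{\cH,K\}=0$. On the level $\cH=0$ this reads $\{\Theta,Q\}=0$, and $c$ is arbitrary.

By (\ref{ints}) and (\ref{kv}), both $H$ and $K$ are invariant under the scalings $(y,p)\mapsto(\kappa y,p/\kappa)$ and the shifts $p\mapsto p+\mu Ay$. So they commute with the constraints $\nu$ and $f$, and $\{H,K\}=0$ on $T^*\Sigma$.

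It remains to prove independence. Since $h\not\equiv0$, the plane curve $C=\{f=0\}$ has no triple point. Hence only finitely many lines meet $C$ in a single point: they are tangents at flexes or at double points. Take $y\in\Sigma$ off these lines and a complex isotropic tangent vector $v\ne0$. Then
\bq
f(\kappa y+v)=\kappa^3+f(v),\qquad\mbox{so that}\quad f(v)\ne0. \label{iso}
\eq
Now $y$ and $v$ are orthogonal to $v$, whereas $g(w,v)=f(v)$. Therefore $\det(y,v,w)\neq0$. In suitable linear coordinates $\xi,\eta$ on the fibre, the leading parts of $H$ and $K$ are thus $\xi\eta$ and a form containing $\xi^3$. Their Jacobian is not zero. \qed

For the Fermat form and $y_i=x_i^{2/3}$ we have $g=\frac49\sum dx_i^2$, $h=(x_1x_2x_3)^{2/3}$ and $p_i=\frac32x_i^{1/3}(J\times x)_i$. With $c=-\frac94a^2$, formula (\ref{kv}) gives
\[
H=\tfrac94\,H_G,\qquad K=-\tfrac{27}8\,K_G .
\]
In general the curvature of $\Sigma$ is a constant plus a non-zero numerical multiple of $Sf^2/h^2$, where $S$ is the Aronhold invariant of $f$ \cite{wi04,to04}. Where $A$ has signature $(+,-,-)$, the metric $-g$ is the Hodge metric of \cite{wi04}, also known as the metric of a projective special real surface. At $c=0$, Proposition \ref{p1} says that all these surfaces have integrable geodesic flows. This includes the complete ones classified in \cite{cdl14}.

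If $C$ is smooth, a complex linear transformation brings $f$ to the Hesse form
\bq
f=y_1^3+y_2^3+y_3^3+6m\,y_1y_2y_3,\qquad 1+8m^3\ne0. \label{hesse}
\eq
With $n_i=y_ip_i$ and sums over cyclic permutations,
\bq
\Theta=\sum p_1^2y_2y_3-2m\sum y_1^2p_2p_3+4m^2\sum n_1n_2-m^2\nu^2 . \label{thm}
\eq

\begin{prop}\label{p2}
Let $C$ be smooth, and let $c\ne0$ or $S\ne0$. Then $H$ has no integral of degree one in the momenta, even locally. In particular, $K$ is not a polynomial in integrals of lower degree.
\end{prop}
\pf The even and odd parts of an integral are conserved separately. So a linear integral gives a Killing field which preserves the potential and the curvature, and hence $U=h/f$. It also preserves
\[
|dU|^2=U\,\Psi/h^2-9U^2,\qquad \Psi=\Theta(y,\nabla h).
\]
At the flex $(0,1,-1)$ we have $h=0$ and $A^\#=-\xi\xi^T$ with $\xi=(1,m,m)$. So $\Psi=-f(\xi)^2=-(1+8m^3)^2\ne0$ there. Thus $\Psi/h^2$ is non-constant on $C$, while $1/U$ vanishes on $C$. These two functions are therefore independent, and the field is zero. It follows that all quadratic integrals are even, whereas $K$ is odd. \qed

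Below we use a coupling constant metamorphosis in the sense of \cite{hgdr84}. On a trajectory in $T^*\Sigma$ with energy $H=E$ put
\bq
\tilde p=p+\mu Ay,\qquad \mu^2=-E. \label{lift}
\eq
Shifts commute with the flow, so $(y,\tilde p)$ is a trajectory of $H$ in $T^*{\mathbb C}^3$. On it $f=1$ and $\cH=0$, and
\bq
\nu(y,\tilde p)=\mu,\qquad\Theta(y,\tilde p)=-c,\qquad Q(y,\tilde p)=K. \label{val}
\eq
By (\ref{ints}), every scaling-invariant function $\Phi$ satisfies along this trajectory
\bq
\frac{d\Phi}{dt}=\frac1h\,\{\Phi,\Theta\}. \label{time}
\eq

\section{Lax representation}
Our aim here is to find a Lax pair whose spectral parameter lies on $C$. We show that $\Theta$ is the Hamiltonian of the elliptic $sl(3)$ top of Reyman and Semenov-Tian-Shansky \cite{rs86}, evaluated on the rank one matrix $X=y\,p^T$. The operator $\cL_u$ below is Belavin's classical $r$-matrix \cite{be80}, written in the coordinates of the cubic.

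Let $f$ be given by (\ref{hesse}), and take all indices modulo $3$. Parametrise $C$ by $z(u)$ so that
\bq
z\times z'=A(z)z, \label{unif}
\eq
with $z(0)$ the flex $(1:-1:0)$. Both sides of (\ref{unif}) represent the tangent line, so $du$ is a holomorphic differential. Let $\sigma,\zeta,\wp$ be the Weierstrass functions of its period lattice. The maps
\bq
z_k\mapsto z_{k+1},\qquad z_k\mapsto\omega^kz_k,\qquad \omega=e^{2\pi i/3}, \label{heis}
\eq
generate the translations of $u$ by thirds of periods, and act transitively on the nine flexes $z_1z_2z_3=0$. The transposition $z_k\mapsto z_{-k}$ is $u\mapsto-u$.

Put $d_k=z_k^2/(z_{k-1}z_{k+1})$ and $\chi_k=(d_{k+1}-d_{k-1})/3$. For a $3\times3$ matrix $X$ define the traceless matrix $L=\cL_u(X)$ by
\bq
\begin{gathered}
L_{ii}=\sum_k\chi_k\,X_{i-k,\,i-k},\\
L_{i,i+1}=\sum_k\frac{z_{k-1}}{z_k}\,X_{i-k,\,i+1-k},\qquad
L_{i+1,i}=-\sum_k\frac{z_{k+1}}{z_k}\,X_{i+1-k,\,i-k}.
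\end{gathered}\label{lop}
\eq
Define also the constant operator $\Lambda$ by
\[
\begin{gathered}
(\Lambda X)_{ii}=m(X_{i+1,i+1}-X_{i-1,i-1}),\\
(\Lambda X)_{i,i+1}=mX_{i,i+1}-X_{i+1,i+2},\qquad
(\Lambda X)_{i+1,i}=X_{i,i-1}-mX_{i+1,i}.
\end{gathered}
\]

\begin{prop}\label{p3}
Let $X=y\,\tilde p^{\,T}$, with $\tilde p$ given by (\ref{lift}). The flow of $H$ on $T^*\Sigma$ satisfies $dL/dt=[L,M]$, where
\bq
L=\cL_u(X),\qquad M=\frac1{3h}\Bigl(\partial_u\cL_u(X)-\cL_u(\Lambda X)\Bigr). \label{lax}
\eq
The spectral curve is defined by the polynomial
\bq
\det(\lambda-L)=\lambda^3+3\bigl(H\,\wp(3u)-c\bigr)\lambda+K+\mu^3\wp'(3u). \label{curve}
\eq
\end{prop}
\pf By (\ref{val}) and (\ref{time}) it is enough to study $X=y\,p^T$ under the flow of $\Theta$.

{\it Expansion at a flex.} Near $u=0$ normalise $z_1=e^{-\phi}$, $z_2=-e^{\phi}$. Then (\ref{unif}) gives $\phi'=m-z_3^2/2$ and $z_3'=-\cosh3\phi$. Hence $\phi=mu+O(u^3)$ and $z_3=-u-\frac32m^2u^3+O(u^5)$. Substituting in (\ref{lop}), we get
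\bq
\cL_u(X)=u^{-1}X_0+\Lambda X+u\,\Lambda_1X+O(u^2), \label{exp}
\eq
where $X_0$ is the traceless part of $X$. By (\ref{lop}), the adjoint of $\cL_u$ for the trace form is $-\cL_{-u}$. So $\Lambda$ is skew and $\Lambda_1$ is symmetric.

The function $\Pi=\sum d_k^{-1}$ is invariant under (\ref{heis}), has poles only at the flexes, and equals $-u^{-2}+3m^2+O(u^2)$. Using also $\sum d_k=-6m$ and $d_1d_2d_3=1$, we obtain
\bq
\Pi=3m^2-9\wp(3u),\qquad \tfrac32\sum\chi_k^2=\sum\chi_kd_{k+1}=12m^2-\Pi . \label{ids}
\eq
Similarly, the odd invariant function $\chi_1\chi_2\chi_3\sim2/(27u^3)$ equals $-\wp'(3u)$.

{\it The quadratic invariant.} From (\ref{lop}),
\begin{align*}
\sum L_{ii}^2&=\Bigl(\sum\chi_k^2\Bigr)\Bigl(\nu^2-3\sum n_1n_2\Bigr),\\
\sum L_{i,i+1}L_{i+1,i}&=-\Pi\sum n_1n_2+6m\sum y_1^2p_2p_3-3\sum p_1^2y_2y_3 .
\end{align*}
With (\ref{thm}) and (\ref{ids}) this yields
\bq
\tfrac12\tr L^2=3\nu^2\wp(3u)-3\Theta. \label{tr2}
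\eq

{\it The Lax equation.} The constant term of (\ref{tr2}) at $u=0$ gives $\Theta=-\frac16\tr(X\,NX)$, with the symmetric operator $N=2\Lambda_1-\Lambda^2$. So the flow of $\Theta$ is $\dot X=\frac13[X,NX]$. By (\ref{exp}),
\[
[L,\ \partial_uL-\cL_u(\Lambda X)]=u^{-1}[X,NX]+O(1).
\]
Under (\ref{heis}) both this commutator and $3\dot L$ are conjugated by the same cyclic and diagonal matrices. Their difference is regular at $u=0$, and hence on all of $C$. It is therefore a constant traceless matrix commuting with those two matrices, so it is zero.

{\it The cubic invariant.} Call a polynomial in $(y,p)$ {\it alternating} if it is invariant under the canonical lifts of the maps (\ref{heis}) and changes sign under the transposition. In a monomial of bidegree $(d,d)$ of such a polynomial, the three differences $\deg y_i-\deg p_i$ are congruent modulo $3$. Consequently there are no non-zero alternating polynomials of bidegree $(2,2)$, and those of bidegree $(3,3)$ are spanned by
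\[
\begin{gathered}
Q_1=\sum y_1^3(p_2^3-p_3^3),\qquad Q_2=\sum y_1^2p_2p_3(n_2-n_3),\\
Q_3=\sum p_1^2y_2y_3(n_2-n_3),\qquad Q_4=(n_1-n_2)(n_2-n_3)(n_3-n_1).
\end{gathered}
\]

In $\det L=\frac13\tr L^3$ the coefficient of $u^{-3}$ is $2\nu^3/27$. That of $u^{-2}$ is $\tr(X_0^2\Lambda X)=\frac\nu3\tr(X\Lambda X)=0$. So $\gamma=\det L-\nu^3\chi_1\chi_2\chi_3$ is an elliptic function of $3u$ with at most one simple pole, and does not depend on $u$. Acting on $(y,p)$, the maps (\ref{heis}) conjugate $L(u)$, and the transposition takes it to a conjugate of $-L(-u)$. Hence $\gamma$ is alternating, and so is $Q$ by (\ref{conc}).

At $y_3=p_1=0$ we have
\[
L_{ii}=y_2p_2\chi_{i+1},\quad L_{i,i+1}=y_1p_2\frac{z_{i+1}}{z_{i-1}}+y_2p_3\frac{z_i}{z_{i+1}},\quad L_{i+1,i}=-y_1p_3\frac{z_{i+1}}{z_i},
\]
and (\ref{ids}) gives
\[
\gamma=y_1^3(p_2^3-p_3^3)+y_2^3p_3^3+12m^2y_1^2y_2p_2^2p_3-6m\,y_1y_2^2p_2p_3^2 .
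\]
Formulae (\ref{conc}) and (\ref{thm}) give the same value for $-Q$. The restrictions of $Q_1,Q_2,Q_3$ are linearly independent and $Q_4$ restricts to zero, so $\gamma+Q$ is a multiple of $Q_4$. It commutes with $\Theta$, by the Lax equation and Proposition \ref{p1}. But $\{\Theta,Q_4\}$ contains a non-zero multiple of $p_1^2y_2y_3\,\partial Q_4/\partial n_1$, which no other term can cancel. Hence $\gamma=-Q$, and (\ref{curve}) follows. \qed

For the Gaffet system one takes $m=0$ and
\[
X_{ij}=x_i^{2/3}x_j^{1/3}\bigl(\tfrac32\,(J\times x)_j+\mu x_j\bigr).
\]
The square root $\mu$ can be removed. The Lax equation holds for both of its signs, so we may replace $\mu$ by the matrix $\left(\begin{smallmatrix}0&1\\-H&0\end{smallmatrix}\right)$. This gives a $6\times6$ pair polynomial in the momenta.

\section{Linearisation procedure}
On a minimal orbit the elliptic top is equivalent to the elliptic Calogero--Moser system, as shown by Levin, Olshanetsky and Zotov \cite{loz03}. For three quantum particles, see also the polynomial form of Sokolov and Turbiner \cite{st15}. In our setting the equivalence has a simple geometric meaning, and we derive it directly.

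Regard $p$ as a line in the plane of $C$. We may scale $z(u)$ so that its components are linear combinations of $\sigma^3$, $\sigma^3\wp$ and $\sigma^3\wp'$. Then
\bq
(p,z(u))=\rho\,\sigma(u-q_1)\,\sigma(u-q_2)\,\sigma(u-q_3),\qquad q_1+q_2+q_3=0, \label{fact}
\eq
where the $q_i$ are the points at which the line meets $C$. Suppose that they are distinct, and write $q_{ij}=q_i-q_j$. Define $P_i$, with $\sum P_i=0$, by
\bq
(y,dp)=\nu\,d\log\Bigl(\rho\prod_{i<j}\sigma(q_{ij})^{1/3}\Bigr)+\sum P_i\,dq_i . \label{can}
\eq
So $(q,P)$ are canonical variables commuting with $\nu$. Since positions and momenta have been interchanged, the flow of $\Theta$ has the Hamiltonian $-\Theta$ in these variables.

\begin{prop}\label{p4}
Let $C$ be smooth. Then
\bq
\Theta=-\frac32\sum P_i^2+\frac{\nu^2}3\sum_{i<j}\wp(q_{ij}). \label{cm0}
\eq
Along a trajectory of $H$ with energy $E$, the three points at which the line $\tilde p$ meets $C$ move, while they are distinct, according to the Hamiltonian
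\bq
H_{CM}=\frac12\sum P_i^2+\frac E9\sum_{i<j}\wp(q_i-q_j) \label{cm}
\eq
in the time $d\tau=3\,dt/h$. Their energy is $H_{CM}=c/3$.
\end{prop}
\pf If $p=\xi\times\eta$, then
\bq
\Theta=T(y,\xi,\xi)\,T(y,\eta,\eta)-T(y,\xi,\eta)^2. \label{gram}
\eq
Choose multiples $e_i$ of $z(q_i)$ with $e_1+e_2+e_3=0$ and $e_1\times e_2=p$. Let $e_i'$ be the same multiples of $z'(q_i)$. The tangents to $C$ at these points are $l_i=A(e_i)e_i=e_i\times e_i'$. Put $\beta_i=(l_i,y)$. Then $2T(y,e_1,e_2)=\beta_3-\beta_1-\beta_2$, and (\ref{gram}) becomes
\[
4\Theta=\Bigl(\sum\beta_i\Bigr)^2-2\sum\beta_i^2 .
\]
We have $(l_i,e_{i\pm1})=\mp(p,e_i')$. The equations $f(e_i+e_j)=0$ then show that $(p,e_i')$ does not depend on $i$. So the elliptic function $(l_1,z(u))/(p,z(u))$ has residues $-1$ at $q_2$ and $+1$ at $q_3$, and it vanishes at $q_1$. It therefore equals
\[
\zeta(u-q_3)-\zeta(u-q_2)+\zeta(q_{12})+\zeta(q_{31}).
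\]
By (\ref{fact}) this means that $l_1=(\partial_{q_2}-\partial_{q_3})\,p+(\zeta(q_{12})+\zeta(q_{31}))\,p$. Now (\ref{can}) gives
\[
\beta_1=P_2-P_3+\tfrac23\,\nu Z,\qquad Z=\zeta(q_{12})+\zeta(q_{23})+\zeta(q_{31}),
\]
and cyclically. Thus $\Theta=-\frac32\sum P_i^2+\frac13\nu^2Z^2$, and the classical identity $Z^2=\sum_{i<j}\wp(q_{ij})$ proves (\ref{cm0}). The rest follows from (\ref{val}) and (\ref{time}). \qed

In particular, the Gaffet system is the Calogero--Moser system on the equianharmonic curve, with the roles of the energy and the coupling constant exchanged.

Krichever \cite{kr80} linearised the generic flow of (\ref{cm}) on the Jacobian of its spectral curve and found the $q_i(\tau)$ as zeros of a theta function. This integrates all our systems with smooth $C$. Indeed, (\ref{fact}) gives $\tilde p$ up to a factor, and then (\ref{can}) is a linear system for $y$. The factor is found from $f(y)=1$, and $t=\frac13\int h\,d\tau$.

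\section{Deformations with an integral of degree six}
To each flex $\alpha$ of a smooth cubic there corresponds a reflection
\[
s_\alpha y=y-(\ell_\alpha,y)\,v_\alpha,\qquad(\ell_\alpha,v_\alpha)=2,
\]
which preserves $f$. The vector $v_\alpha$ represents the flex, and the line $\ell_\alpha$ is its harmonic polar. For (\ref{hesse}) these are the nine lines $y_i=\omega^ky_j$.

Let $\Gamma$ consist of one flex, of three collinear flexes, or of all nine flexes. Put
\[
\delta(y)=\prod_{\alpha\in\Gamma}(\ell_\alpha,y),\qquad\delta^*(p)=\prod_{\alpha\in\Gamma}(p,v_\alpha).
\]

\begin{prop}\label{p5}
For every smooth cubic, every such $\Gamma$ and all constants $b$ and $c$, the natural Hamiltonian
\bq
H_b=(p,A^{-1}p)+\frac ch+b\,(\nabla\log\delta,\,A^{-1}\nabla\log\delta) \label{hb}
\eq
on $T^*\Sigma$ has an independent integral which is a polynomial of degree six in the momenta.
\end{prop}

On the round sphere this allows us to add to $H_G$ an arbitrary multiple of any one of the potentials
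\[
V_{12},\qquad V_{12}+V_{23}+V_{31},\qquad W_{12},\qquad W_{12}+W_{23}+W_{31},
\]
where
\bq
V_{ij}=\frac{x_i^{-2/3}+x_j^{-2/3}}{\bigl(x_i^{2/3}-x_j^{2/3}\bigr)^2},\qquad
W_{ij}=\frac{x_i^2+x_j^2}{(x_i^2-x_j^2)^2}. \label{pot}
\eq
They correspond to $\delta=y_1-y_2$, $\prod_{i<j}(y_i-y_j)$, $y_1^3-y_2^3$ and $\prod_{i<j}(y_i^3-y_j^3)$. In the second case a term $2b/h$ has been absorbed into $c/h$. The case $W_{12}$ is Gaffet's cloud rotating about a principal axis \cite{gaf09,ts22}. We have not found the cases with $V_{ij}$ in the literature.

\medskip
\pf Place the origin $u=0$ in $\Gamma$, so that $\Gamma$ is a subgroup of $C$. The $s_\alpha$ with $\alpha\in\Gamma$ generate a group $G$, equal to ${\mathbb Z}_2$, $S_3$ or $G(3,3,3)$, and they are all of its reflections. Write $b=-k^2$ and put
\[
\Theta_b=\Theta(y,p)+b\,\Theta(y,\nabla\log\delta),\qquad
\Theta_b^*=\Theta(y,p)+b\,\Theta(\nabla\log\delta^*,p).
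\]
The Hamiltonian $H_b$ is obtained from (\ref{ints}) by replacing $\Theta$ with $\Theta_b$. Formula (\ref{time}) remains valid after this replacement.

{\it 1. A canonical map between $\Theta_b$ and $\Theta_b^*$.} The classical rational Cherednik algebra ${\sf A}$ is generated by $G$, commuting elements $Y_j$ and commuting elements $D_i$. They transform under $G$ like $y$ and $p$, and
\[
[D_i,Y_j]=-k\sum_\alpha\ell_{\alpha,i}\,v_{\alpha,j}\,s_\alpha .
\]
Let $\epsilon$ be the symmetriser of $G$. We use the following results of Etingof and Ginzburg \cite{eg02}. The algebra $\epsilon{\sf A}\epsilon$ is a commutative Poisson algebra, with associated graded algebra ${\mathbb C}[y,p]^G$. Each of the Dunkl substitutions
\[
{\rm(I)}\ \ Y=y,\ \ D=p+k\sum_\alpha\frac{\ell_\alpha}{(\ell_\alpha,y)}s_\alpha;\qquad
{\rm(II)}\ \ D=p,\ \ Y=y-k\sum_\alpha\frac{v_\alpha}{(p,v_\alpha)}s_\alpha
\]
gives a Poisson embedding of it, into ${\mathbb C}[y,p,1/\delta]^G$ and ${\mathbb C}[y,p,1/\delta^*]^G$ respectively. These become isomorphisms once $\delta^2$, respectively $\delta^{*2}$, is inverted. As the formulae show, both embeddings respect the scaling weight, and the two images of an element have the same part of highest total degree.

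Write $\Theta=\sum\theta^{ij}_{rs}\,y_ry_sp_ip_j$, with $\theta$ symmetric in each pair of indices. We have
\[
D_iY_rY_sD_j-Y_rD_iD_jY_s=[D_i,Y_r]\,Y_sD_j-Y_rD_i\,[D_j,Y_s].
\]
Next to $\epsilon$ the commutators become numbers, and after contraction with $\theta$ the two terms on the right cancel. Hence
\[
\epsilon\sum\theta^{ij}_{rs}D_iY_rY_sD_j\,\epsilon=\epsilon\sum\theta^{ij}_{rs}Y_rD_iD_jY_s\,\epsilon .
\]
Under (I), $\epsilon D=\epsilon(p-k\nabla\log\delta)$ and $D\epsilon=(p+k\nabla\log\delta)\epsilon$, so the left side is $\Theta_b$. In the same way the right side is $\Theta_b^*$ under (II).

{\it 2. An integral of $\Theta_b^*$.} We claim that
\[
\Theta(\nabla\log\delta^*,p)=-\sum_{i}\sum_{\alpha\in\Gamma}\wp(q_i-\alpha)+{\rm const}.
\]
Both sides are $G$-invariant rational functions of $p$ of degree zero, with poles only on $\delta^*=0$. By (\ref{cm0}), the quadratic form $\Theta(\cdot,p)$ takes the value $-1$ on $dq_i$, so the double poles agree. The difference multiplied by $\delta^*$ is then a polynomial which changes sign under each $s_\alpha$. It is divisible by $\delta^*$, which proves the claim.

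So, up to a constant,
\bq
-\frac13\Theta_b^*=\frac12\sum P_i^2-\frac{\nu^2}9\sum_{i<j}\wp(q_{ij})-\frac{k^2}3\sum_i\sum_{\alpha\in\Gamma}\wp(q_i-\alpha). \label{g2}
\eq
This is the elliptic Calogero--Moser Hamiltonian of type $G_2$, twisted when $|\Gamma|=3$. Its Weyl group acts on the abelian surface $\{\sum q_i=0\}/\Gamma$, and its two couplings are proportional to $\nu$ and $k$.

By the classical version of the main theorem of \cite[\S3.2]{efmv11}, it commutes with a Weyl-invariant function $I$ which is regular off the walls $q_i=q_j$, $q_i\in\Gamma$, and is polynomial in $P$ with leading term $(P_1P_2P_3)^2$. There $I$ is constructed as a limit of homogeneous polynomials in Dunkl operators and couplings. So it is a homogeneous polynomial of degree six in $(P,\nu,k)$.

By (\ref{cm0}), $\sum P_i\,dq_i$ is the $\Theta$-orthogonal projection of $y$ onto the plane $\nu=0$. Hence $s_\alpha$ acts by $q_i\mapsto-q_i-\alpha$, $P_i\mapsto-P_i$. Thus $I$ is a $G$-invariant and scaling-invariant rational function of $(y,p)$. It is polynomial in $y$, with leading part $I_0=I|_{k=0}$. Its poles lie on $\delta^*F=0$, where $F(p)=0$ is the irreducible curve dual to $C$.

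{\it 3. The integral of $\Theta_b$ is polynomial in $p$.} For a large even $n$, both $\Delta=(\delta^*F)^n$ and $\Delta I$ lie in the image of (II). Passing to (I), we obtain a scaling-invariant integral $I'$ of $\Theta_b$. It is a quotient of two elements of the factorial ring ${\mathbb C}[y,1/\delta][p]$, whose leading parts in $p$ are $\Delta I_0$ and $\Delta$.

The reduced denominator $\Delta_1$ of $I'$ divides $\{\Theta_b,\Delta_1\}$. So every irreducible factor $\varphi$ of its leading part divides $\{\Theta,\varphi\}$. Such a factor also divides $\Delta$, so we may take $\varphi=(p,v_\alpha)$ or $\varphi=F$.

At a generic point of $\varphi=0$, the vector $\xi=\nabla\varphi$ represents a point of $C$ on the line $p$, namely the flex or the point of contact. Writing $p=\xi\times\eta$, we get from (\ref{gram})
\[
\{\Theta,\varphi\}=T(y,\xi,\xi)\,T(\xi,\eta,\eta)-2\,T(y,\xi,\eta)\,T(\xi,\xi,\eta).
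\]
For a generic line through a flex, this is non-zero at $y=\xi$. For a generic tangent, the second term vanishes and the first does not. So there are no such factors, and $\Delta_1$ is a unit. Thus $I'$ is a polynomial of degree six in $p$ with leading part $I_0$.

{\it 4. Descent to $T^*\Sigma$.} By (\ref{time}), the function $I'(y,p+\mu Ay)$ with $\mu^2=-H_b$ is conserved for both signs of $\mu$. Its even part in $\mu$ is therefore an integral $K_b$, polynomial of degree at most six in $p$.

Take $y$ and $p=Av$ as in (\ref{iso}). Since $p$ is isotropic, the part of degree six of $K_b$ equals $I_0$ there. The line $p$ is spanned by $y$ and $v$, and by (\ref{iso}) it meets $C$ in three distinct points. Since $\nu=\Theta=0$ and $y\ne0$, we have $\sum P_i=\sum P_i^2=0$ and $P\ne0$. Hence $I_0=(P_1P_2P_3)^2\ne0$. Independence now follows as in Proposition \ref{p1}. \qed

\section{Quantisation}
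Let a hat denote Weyl quantisation on $T^*{\mathbb R}^3$. The columns of $A^\#$ are divergence free, so
\[
\widehat\Theta=-\hbar^2\sum A^\#_{ij}\,\partial_i\partial_j .
\]
We identify functions on $\Sigma$ with homogeneous functions of degree $-3/2$, that is with the kernel of $\widehat\nu$. A commuting pair of orders two and three for the quantum $sl(3)$ top appears in \cite{st15}. The last step of the proof below is the quantum metamorphosis of \cite{kmp10}.

\begin{prop}\label{p6}
For every cubic form with $h\not\equiv0$ and every $c$, the operators
\[
{\sf H}=\frac fh\,(\widehat\Theta+c),\qquad{\sf K}=\widehat Q-\frac1f\,\widehat R\,{\sf H}
\]
commute on $\Sigma$.
\end{prop}
\pf We first establish two identities. They are covariant and algebraic in the coefficients of $f$, so it suffices to consider (\ref{hesse}).

The Moyal bracket of $\Theta$ and $Q$ consists of the Poisson bracket, which is zero, and one further term. This term is an alternating polynomial of bidegree $(2,2)$, so it is also zero. Hence $[\widehat\Theta,\widehat Q]=0$.

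Next let $\Phi$ be at most cubic in $p$, and let $\mu=-3i\hbar s$. The Weyl symbol of $f^{-s}\widehat\Phi f^s$ is $\Phi(y,p+\mu Ay/f)$ plus a constant multiple of
\[
\sum\Phi_{p_ip_jp_k}\Bigl(\frac{f_{ijk}}f-\frac{3f_{ij}f_k}{f^2}+\frac{2f_if_jf_k}{f^3}\Bigr).
\]
For $\Phi=Q$ this correction vanishes. Its last term is proportional to $Q(y,Ay)=0$. The numerators of the other two are alternating polynomials in $y$ of degrees $3$ and $6$. They vanish on the nine harmonic polars, so they are zero.

Put $U=h/f$ and $\varrho=R/f$. By the shift invariance of $H$ and $K$, the conjugates of $\widehat\Theta$ and $\widehat Q$ have the symbols
\[
\Theta+(2\mu\nu+\mu^2)\,U,\qquad Q+(2\mu\nu+\mu^2)\,\varrho .
\]
Both $U$ and $\varrho$ are scaling invariant, and the vector field $\nabla f\times\nabla h/(3f)$ of $\varrho$ is divergence free. Hence $\widehat\varrho=f^{-1}\widehat R$, $\widehat{\nu U}=U\widehat\nu$ and $\widehat{\nu\varrho}=\widehat\varrho\,\widehat\nu$. On the kernel of $\widehat\nu$ we obtain
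\[
[\widehat\Theta+\mu^2U,\ \widehat Q+\mu^2\widehat\varrho\,]=0\qquad\mbox{for all }\mu .
\]
So $[U,\widehat\varrho\,]=0$ and $[\widehat\Theta,\widehat\varrho\,]=-[U,\widehat Q]$. Therefore
\[
[{\sf H},\widehat Q]=-U^{-1}[U,\widehat Q]\,{\sf H}=[{\sf H},\widehat\varrho\,]\,{\sf H},
\]
which is the assertion. \qed

For the Fermat form, conjugation by $(x_1x_2x_3)^{1/6}$ takes $\frac49{\sf H}$ to
\[
-\hbar^2\Bigl(\Delta_{S^2}-\frac14+\frac5{36}\sum\frac1{x_i^2}\Bigr)-\frac{a^2}{(x_1x_2x_3)^{2/3}} .
\]
The term with $5/36$ is the spherical analogue of Hietarinta's quantum correction to the planar Fokas--Lagerstrom potential \cite{hi84}.

\section{Conclusion}
The integrability of the Gaffet system comes from the relation $\{\Theta,Q\}=0$, which holds for every ternary cubic. The elliptic top and its connection with Calogero--Moser particles were known. The new point is that this top, with $y$ rather than $p$ taken as the position, gives natural systems for the Hessian metrics of cubics, and that the Gaffet system is one of them. This answers the question of \cite{ts99} and leads to the further deformations (\ref{hb}).

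Propositions \ref{p1} and \ref{p6} cover singular cubics as well, whereas Propositions \ref{p2}--\ref{p5} assume that $C$ is smooth. The integral of degree six has been constructed but not written out. We have not considered the orbits of $e^*(3)$ with $(x,J)\ne0$.

\end{document}
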